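# Protecting Delaunay triangulations by perturbation: an m^{−O(m)} guarantee and the sharp rate for small perturbations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boissonnat, Dyer and Ghosh showed that every net in $\mathbb R^m$ can be perturbed so that its Delaunay simplices have protection and thickness $2^{-O(m^3)}$. They later improved this to $2^{-O(m^2)}$. We obtain protection $m^{-m/2}2^{-O(m)}$ and thickness $m^{-m/4}2^{-O(m)}$, with a correspondingly faster algorithm. We also prove an impossibility result. If the protection must be proportional to the perturbation radius, then for nets with separation ratio $\mu$ the best constant of proportionality is $(\mu/2)^{\Theta(m^2)}$.

## 1. Introduction

### Definitions

Throughout, $m\ge2$, $0<\mu\le1$ and $0<\rho\le\mu/4$. We use the terminology of [2], scaled so that the sampling radius is $1$. Balls $B(c,r)$ are open, and $V_m$ is the volume of the unit ball.

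For a finite set $P\subset\mathbb R^m$, let $D_\epsilon(P)$ be the set of points of $\operatorname{conv}P$ at distance at least $\epsilon$ from its boundary. The set $P$ is a *$\mu$-net* if it is $\mu$-separated and every point of $D_1(P)$ is at distance less than $1$ from $P$. A *$\rho$-perturbation* $P'$ moves each $p\in P$ to a point $p'$ with $|p'-p|\le\rho$.

A *Delaunay $m$-simplex* is a set $\sigma$ of $m+1$ affinely independent sample points whose circumball $B(c_\sigma,r_\sigma)$ contains no sample point. It is *$\delta$-protected* if all other sample points are at distance more than $r_\sigma+\delta$ from $c_\sigma$. The *thickness* of a $j$-simplex is its smallest altitude divided by $j$ times its diameter.

For a $\rho$-perturbation $P'$ of a $\mu$-net, the $m$-simplices of the restricted complex $\mathrm{Del}_|(P')$ are those with $c_\sigma\in D_{1+\rho}(P')$. They satisfy $r_\sigma<1+\rho$ [2, §2].

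### Previous results

The main theorem of [2] gives a $\rho$-perturbation in which the $m$-simplices of $\mathrm{Del}_|(P')$ are $\Gamma_0^{m+1}(\mu-2\rho)$-protected and their $j$-faces have thickness at least $\Gamma_0^j$, where
$$\Gamma_0=\rho\,(\mu/2)^{3m^2+5m+17}.$$
For $n$ points its expected running time is $O(m)n^2+(2/\mu)^{O(m^2)}n$.

The best bound I know for general nets is due to the same authors [3, §4], who work in the flat torus. Their analysis by the Lovász local lemma gives protection $J\rho$, where $J=(\mu/14)^{(1+o(1))m^2}$. Thickness of order $\mu J\rho/m$ follows from protection. The stability theorem of [1] then shows that the simplices survive further perturbations of size roughly protection times thickness.

Special lattices have protection polynomial in $1/m$ [4], but this gives no guarantee for perturbations of a prescribed net.

### New results

Put $\ell=\ln(3000/\mu)>8$, $Q=100^m$, and
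$$K=\min\left\{\Big(\frac{28000\,m\ell}{\mu\rho}\Big)^{m/2},\ \ 2\Big(\frac{15}{\mu}\Big)^{m\lceil m/2\rceil}\right\}.$$
Define
$$\delta=\frac{\rho}{12m^2(m+1)\ell^2\,QK},\qquad h=\frac{\mu\rho}{96\,m\ell\sqrt{(m+1)QK}},\qquad \eta=\frac{\mu\delta}{50m}.$$

**Theorem 1.** Every $\mu$-separated set $P\subset\mathbb R^m$ of $n$ points has a $\rho$-perturbation $P'$ in general position such that every Delaunay $m$-simplex $\sigma$ of $P'$ with $r_\sigma\le2$ has the following properties.

- (a) It is $\delta$-protected.
- (b) All its altitudes are at least $h$.
- (c) It remains a Delaunay simplex under every $\eta$-perturbation of $P'$.

A Las Vegas algorithm finds $P'$ in expected time $(2/\mu)^{O(m)}(K+\log n)\,n$.

The model of computation is the real RAM with the floor function and exact random sampling.

If $P$ is a $\mu$-net, the theorem covers all $m$-simplices of $\mathrm{Del}_|(P')$. For fixed $\mu$ and $\rho$ the guarantees compare as follows.

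| | protection | thickness | stability radius |
|---|---|---|---|
| [2] | $2^{-O(m^3)}$ | $2^{-O(m^3)}$ | $2^{-O(m^3)}$ |
| [3] with [1] | $2^{-O(m^2)}$ | $2^{-O(m^2)}$ | $2^{-O(m^2)}$ |
| Theorem 1 | $m^{-m/2}2^{-O(m)}$ | $m^{-m/4}2^{-O(m)}$ | $m^{-m/2}2^{-O(m)}$ |

The factor $2^{O(m^2)}$ in the running time of [2] becomes $m^{m/2}2^{O(m)}$.

For arbitrary $\rho$, the second term of $K$ gives protection and stability radius at least $\rho(\mu/15)^{m^2/2+O(m)}$, and thickness at least $\rho(\mu/15)^{m^2/4+O(m)}$. These also improve the exponents of [3].

Theorem 1 implies the quality guarantees of [2] for all parameter values. Indeed, with $x=2/\mu$ we have $\ell\le x^4$, $Q\le x^{7m}$, $K\le x^{2m(m+1)+1}$ and $m^2(m+1)\le x^{2m}$. Hence $\delta\ge\rho x^{-(2m^2+11m+13)}\ge\Gamma_0^2$. Every face has thickness at least $h/(4m)\ge\rho x^{-(m^2+7m+15)}\ge\Gamma_0$.

The second theorem shows that an exponent of order $m^2$ is unavoidable as $\rho\to0$, however the perturbation is chosen. I know of no earlier bound of this kind.

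**Theorem 2.** There are absolute constants $c_0>0$ and $m_0$ with the following property. For all $m\ge m_0$ and $0<\mu\le1$ there are a $\mu$-net $P\subset\mathbb R^m$ and $\rho_*>0$ such that, for every $\rho\le\rho_*$ and every $\rho$-perturbation $P'$, some $m$-simplex of $\mathrm{Del}_|(P')$ is not $\rho(\mu/2)^{c_0m^2}$-protected.

The two theorems together give a sharp rate.

**Corollary.** Let $\kappa(m,\mu)$ be the supremum of the numbers $\kappa$ such that, for every $\rho\le\mu/4$, every $\mu$-net in $\mathbb R^m$ has a $\rho$-perturbation in which all $m$-simplices of $\mathrm{Del}_|(P')$ are $\kappa\rho$-protected. Then, uniformly for $m\ge m_0$ and $0<\mu\le1$,
$$\kappa(m,\mu)=(\mu/2)^{\Theta(m^2)}.$$

### Method and credit

The analyses in [2, 3] sum over all $(2/\mu)^{\Theta(m^2)}$ simplices near a point. We pay only for the simplices that are Delaunay after perturbation, and we bound their expected number.

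Several ingredients come from earlier work.

- Moser–Tardos resampling was applied to this problem in [3].
- Combining a Blaschke-type change of variables with smooth noise comes from the smoothed analysis of the simplex method [10]. The log-Lipschitz formulation is from [5].
- The observation that sliver positions lie near a sphere of codimension two goes back to [6].
- The construction for Theorem 2 combines the moment curve with a variant of the Lawrence construction (see [11]).

## 2. Standard tools

**Spherical Blaschke–Petkantschin formula** (Miles; see [9, Theorem 7.3.1]). Parametrize an affinely independent tuple $\sigma=(y_0,\dots,y_m)$ by its circumcentre $c$, its circumradius $r$, and the positions of the $y_i$ on $\partial B(c,r)$. With $dS$ denoting surface measure on that sphere,
$$dy_0\cdots dy_m=\frac{m!\operatorname{vol}(\sigma)}{r^m}\;dS(y_0)\cdots dS(y_m)\,dr\,dc.\tag{1}$$

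**Lifting and the Upper Bound Theorem** [7]. Under $y\mapsto(y,|y|^2/2)$, the Delaunay $m$-simplices of a set in general position become the lower facets of the convex hull. The facet over $\sigma$ is the graph of an affine function with gradient $c_\sigma$. A set of at most $N$ points in general position has at most $2N^{\lceil m/2\rceil}$ Delaunay $m$-simplices.

**Moser–Tardos theorem** [8]. Consider $n$ events determined by independent random variables. Suppose each event shares variables with at most $\Delta-1$ others and has probability at most $1/(e\Delta)$. Sample the variables, and repeatedly resample the variables of any event that occurs. After an expected number of at most $n/(\Delta-1)$ resamplings, no event occurs.

We also use the monotonicity of surface area under inclusion of convex bodies.

## 3. Local estimates

Let $X\subset\overline B(0,7)$ be $\mu$-separated. By packing, $|X|\le N:=(15/\mu)^m$. Set
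$$L=2m\ell/\rho .$$
Independently for each $p\in X$, let $y_p$ have density $f_p(y)\propto e^{-L|y-p|}$ on $\mathbb R^m$. Thus $\ln f_p$ is $L$-Lipschitz. The set $Y=\{y_p:p\in X\}$ is almost surely in general position.

Call $y_p$ *tame* if $|y_p-p|\le\rho$. Tame points are $\mu/2$-separated and have norm at most $7.25$. Since $\mathbb E\,e^{L|y_p-p|/2}=2^m$, Markov's inequality gives
$$\Pr(\text{some }y_p\text{ is not tame})\le N2^me^{-m\ell}=1/Q.\tag{2}$$

Let $\mathcal D$ be the set of Delaunay $m$-simplices of $Y$ with all vertices in $B(0,8)$ and circumradius at least $\mu/4$. If all points are tame, then $\mathcal D$ contains every Delaunay $m$-simplex of $Y$.

For a centre $c$, which we suppress in the notation, and for $W\subseteq X$, write
$$G_p(r)=\Pr(|y_p-c|<r),\qquad g_p=G_p',\qquad H_W(r)=-\sum_{p\in W}\ln\big(1-G_p(r)\big).$$
Then $e^{-H_W(r)}$ is the probability that no $y_p$ with $p\in W$ lies in $B(c,r)$.

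**Lemma 1.** For $r\ge\mu/4$ we have $H_W'(r)\le3L\,H_W(r)$.

*Proof.* Fix $p$ and drop the subscript. We have $g(r)=r^{m-1}\varphi(r)$, where $\varphi(r)=\int_{S^{m-1}}f(c+ru)\,du$. The function $\ln\varphi$ is $L$-Lipschitz.

For $s\ge r$ this gives $g(s)\ge e^{-L(s-r)}g(r)$. Integrating over $s$ gives $g(r)\le L(1-G(r))$. Also
$$r\,g(r)=\int_0^r(s^m\varphi(s))'\,ds\le(m+Lr)\,G(r).$$
Since $m/r\le m/\rho\le L$, it follows that $g(r)\le2L\,G(r)$. Therefore
$$g=Gg+(1-G)g\le3L\,G(1-G).$$
So $g/(1-G)\le3LG\le-3L\ln(1-G)$. Sum over $p\in W$. ∎

### The number of simplices

**Lemma 2.** $\mathbb E|\mathcal D|\le K$.

*Proof.* The second bound in the definition of $K$ is the Upper Bound Theorem. For the first, put $w(c)=1+|c|$. By Cauchy–Schwarz,
$$|\mathcal D|^2\le\Big(\sum_{\sigma\in\mathcal D}w(c_\sigma)\operatorname{vol}\sigma\Big)\Big(\sum_{\sigma\in\mathcal D}\frac1{w(c_\sigma)\operatorname{vol}\sigma}\Big).\tag{3}$$
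We bound the first factor deterministically and the second in expectation.

*First factor.* The lift of $\sigma$ has area $\sqrt{1+|c_\sigma|^2}\operatorname{vol}\sigma$. The lifts of the simplices of $\mathcal D$ are distinct facets of a convex polytope contained in $\overline B(0,8)\times[0,32]$. This cylinder has surface area $(4m+2)8^mV_m$. Hence
$$\sum_{\sigma\in\mathcal D}w(c_\sigma)\operatorname{vol}\sigma\le\sqrt2\,(4m+2)8^mV_m\le6(m+1)8^mV_m.\tag{4}$$

*Second factor.* Let $\psi\ge0$ be measurable. By (1) and independence,
$$\mathbb E\sum_{\sigma\in\mathcal D}\frac{r_\sigma^m\,\psi(c_\sigma)}{m!\operatorname{vol}\sigma}\le\int\psi(c)\int_{\mu/4}^\infty\sum_{\substack{A\subseteq X\\|A|=m+1}}\ \prod_{p\in A}g_p\prod_{p\notin A}(1-G_p)\;dr\,dc .$$
Write $H=H_X$, so that $H'=\sum_p g_p/(1-G_p)$. By Lemma 1, the inner sum equals
$$e^{-H}\sum_A\prod_{p\in A}\frac{g_p}{1-G_p}\le e^{-H}\frac{(H')^{m+1}}{(m+1)!}\le\frac{(3L)^m}{(m+1)!}H^me^{-H}H'.$$
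Since $\int_0^\infty u^me^{-u}\,du=m!$, we obtain
$$\mathbb E\sum_{\sigma\in\mathcal D}\frac{r_\sigma^m\,\psi(c_\sigma)}{m!\operatorname{vol}\sigma}\le\frac{(3L)^m}{m+1}\int\psi.\tag{5}$$

Take $\psi=w^{-m-1}$. Its integral is $mV_m\int_0^\infty t^{m-1}(1+t)^{-m-1}dt=V_m$. For $\sigma\in\mathcal D$ we have $w(c_\sigma)\le9+r_\sigma\le37r_\sigma/\mu$. Thus (5) gives
$$\mathbb E\sum_{\sigma\in\mathcal D}\frac1{w(c_\sigma)\operatorname{vol}\sigma}\le m!\Big(\frac{37}\mu\Big)^m\frac{(3L)^m}{m+1}V_m.\tag{6}$$

Finally, $m!\,V_m^2=\pi^m m!/\Gamma(m/2+1)^2\le(2\pi)^m$. Combining (3), (4) and (6), and using $m\ge2$,
$$(\mathbb E|\mathcal D|)^2\le\mathbb E|\mathcal D|^2\le6\,(1776\pi L/\mu)^m\le(14000L/\mu)^m.$$
Substituting $L=2m\ell/\rho$ proves the lemma. ∎

### Protection

**Lemma 3.** The expected number of simplices in $\mathcal D$ that are not $\delta$-protected in $Y$ is at most $1/Q$.

*Proof.* Put $T=m(m+1)\ell$. Then $N^{m+1}\le e^T$ and $\delta=1/(6LTQK)$. For all $u\ge0$,
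$$ue^{-u}\le T(e^{-u}+e^{-T}),$$
as one sees by treating $u\le T$ and $u>T$ separately.

Fix an $(m+1)$-set $A\subseteq X$ and condition on $\sigma=\{y_p:p\in A\}$. Suppose that $\sigma\subset B(0,8)$ and $r:=r_\sigma\ge\mu/4$. Let $H=H_{X\setminus A}$, with centre $c_\sigma$.

The conditional probability that $\sigma\in\mathcal D$ is $e^{-H(r)}$. By Lemma 1, the conditional probability that $\sigma$ is Delaunay but not $\delta$-protected is
$$e^{-H(r)}-e^{-H(r+\delta)}\le3L\int_r^{r+\delta}H(s)e^{-H(s)}\,ds\le3LT\delta\,\big(e^{-H(r)}+e^{-T}\big).$$
Take expectations and sum over the at most $N^{m+1}$ sets $A$. By Lemma 2 the total is at most $3LT\delta(K+1)\le1/Q$. ∎

### Altitudes

The probability of a small altitude is quadratic in that altitude. This is why $h$ involves only $\sqrt K$.

**Lemma 4.** The expected number of Delaunay $m$-simplices of $Y$ with tame vertices, circumradius at most $2$, and some altitude less than $h$ is at most $1/Q$.

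*Proof.* Fix an $(m+1)$-set $A\subseteq X$ and $p\in A$, and let $\sigma$ be the corresponding random simplex. Let $\mathcal E$ be the event that $\sigma$ is Delaunay, its vertices are tame, $r_\sigma\le2$, and the altitude of $y_p$ is less than $h$. We show that
$$\Pr(\mathcal E)\le\frac{\Pr(\sigma\in\mathcal D)}{(m+1)QK}.\tag{7}$$
Summing over $A$ and $p$ and applying Lemma 2 then proves the lemma.

*Reduction to one sphere.* Express both probabilities using (1). Fix $c$, $r$ and the vertices other than $y_p$. We may assume that these vertices are tame and affinely independent and that $r\le2$, since otherwise there is no contribution to $\Pr(\mathcal E)$.

Let $\Pi$ be the hyperplane they span, and let $t(y)=\operatorname{dist}(y,\Pi)$. The sphere $\Pi\cap\partial B(c,r)$ contains two tame points, so its radius $a$ is at least $\mu/4$. In particular $r\ge\mu/4$.

The probability that the points indexed by $X\setminus A$ avoid $B(c,r)$ does not depend on $y_p$. The Jacobian in (1) is a fixed multiple of $t(y_p)$. It therefore suffices to compare the following two subsets of $\partial B(c,r)$ under the measure $d\nu=f_p\,t\,dS$:
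$$U=\{y:|y-p|\le\rho,\ t(y)<h\},\qquad U^*=\{y:|y|<8\}.$$

*Coordinates.* Take as axis the line through $c$ normal to $\Pi$. Write points of the sphere as $y(s,\omega)$. Here $\omega\in S^{m-2}$ labels a meridian, and $s$ is signed arc length along it, measured from $\Pi$. Let $\varrho(s)$ be the distance to the axis. Then $\varrho$ is $1$-Lipschitz, $\varrho(0)=a$, and
$$dS=\varrho^{m-2}\,ds\,d\omega,\qquad t=\frac1r\Big|\int_0^s\varrho\Big|.$$

We have $1/L\le a/(16m)$. So for $|s|\le1/L$, the ratio $\varrho(s)/a$ lies between $1-\frac1{16m}$ and $1+\frac1{16m}$. On the same range $f_p(y(s,\omega))$ is within a factor $e$ of $f_p(y(0,\omega))$. Since $15/(16e)>1/3$ and $e^{17/16}<3$, the density of $\nu$ in $(s,\omega)$ is, on this range, within a factor $3$ of
$$f_p(y(0,\omega))\,a^{m-1}|s|/r.\tag{8}$$

*Comparison.* Put
$$s_1=\frac{16h}\mu=\frac1{3L\sqrt{(m+1)QK}}\le\frac1L.$$
At $s=\pm s_1$ we have $t\ge as_1/(2r)\ge h$. Moreover $t$ increases with $|s|$ on each side of $\Pi$. Hence $U\subseteq\{|s|\le s_1\}$.

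If a meridian meets $U$, then its whole arc $|s|\le1/L$ lies in $U^*$, because $7.25+2/L<8$. Integrating (8) along each such meridian gives
$$\nu(U)\le9(s_1L)^2\,\nu(U^*)=\frac{\nu(U^*)}{(m+1)QK}.$$
This proves (7). ∎

## 4. Proof of Theorem 1

### The algorithm

Choose a maximal $1$-separated subset $Z\subseteq P$. For $z\in Z$ let $X_z=P\cap\overline B(z,7)$. Sample the points $y_p$, $p\in P$, as in Section 3, and let $Y_z=\{y_p:p\in X_z\}$. Call $z$ *good* if all of the following hold.

1. All points of $Y_z$ are tame.
2. $Y_z$ has at most $QK$ Delaunay $m$-simplices.
3. All of them are $\delta$-protected in $Y_z$.
4. Those of circumradius at most $2$ have all altitudes at least $h$.

By (2), Lemma 2 with Markov's inequality, and Lemmas 3 and 4, the probability that $z$ is not good is at most $4/Q$.

The events at $z$ and $z'$ share a variable only if $|z-z'|\le14$. By packing, at most $\Delta=29^m$ points $z'\in Z$ satisfy this, including $z$ itself. For $m\ge2$ we have $4e\cdot29^m\le100^m$.

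The Moser–Tardos algorithm therefore makes every $z$ good, after an expected number of at most $n/(\Delta-1)$ resamplings. Output $p'=y_p$. Every $p$ lies in some $X_z$, so $P'$ is a $\rho$-perturbation. It is almost surely in general position.

### Running time

Sort $P$ into grid cubes of diameter $1$. A ball of radius $14$ meets at most $15^mV_mm^{m/2}=2^{O(m)}$ cubes, and each cube contains $(2/\mu)^{O(m)}$ points. So $Z$, the sets $X_z$ and the dependency lists can be computed in time $(2/\mu)^{O(m)}n(1+\log n)$.

To test $z$, first check condition 1. Then enumerate the facets of the lifted convex hull of $Y_z$ by gift wrapping, visiting only lower facets, and stop if more than $QK$ are found. Each simplex is found and checked in time polynomial in $m$ and $N$. One test thus costs $(2/\mu)^{O(m)}K$.

There are at most $n$ initial tests, and at most $\Delta$ tests after each resampling. The expected number of tests is therefore at most $3n$, which gives the stated running time.

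### Properties (a) and (b)

Let $\sigma$ be a Delaunay $m$-simplex of $P'$ with circumball $B(c,r)$ and $r\le2$. Choose a vertex $p'$ of $\sigma$ and $z\in Z$ with $|p-z|<1$. Then $|c-z|\le3.25$, so the circumsphere lies in $\overline B(z,5.25)$.

Points of $P'\setminus Y_z$ are at distance more than $6.75$ from $z$. Hence $\sigma$ is a Delaunay simplex of $Y_z$, and points outside $Y_z$ cannot violate its protection. Conditions 3 and 4 give (a) and (b).

### Property (c)

Keep $\sigma$ and $z$ as above.

*Claim.* If $B(x,R)$ contains no point of $Y_z$, and $W\subseteq Y_z$ has $m+2$ points, then
$$\sum_{y\in W}\big(|y-x|^2-R^2\big)\ge\mu\delta/2.\tag{9}$$

To prove this, put $u=|x|^2-R^2$. The inequalities $|y|^2-2\langle x,y\rangle+u\ge0$, for $y\in Y_z$, define a polyhedron in the variables $(x,u)$. It is pointed because $Y_z$ affinely spans $\mathbb R^m$.

The left side of (9) is a nonnegative affine function on this polyhedron, so it attains its minimum at a vertex. A vertex corresponds to the circumball of a Delaunay $m$-simplex of $Y_z$, whose radius is at least $\mu/4$. Some $y\in W$ is not a vertex of that simplex. By condition 3 it contributes at least $2(\mu/4)\delta$ to the sum. This proves the claim.

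Now move each point of $P'$ linearly by at most $\eta$ during the time interval $t\in[0,1]$. Let $v_0^t,\dots,v_m^t$ be the moving vertices of $\sigma$. The definitions give $\mu\delta\le h$, so $\eta\le h/(50m)$.

The gradients of the barycentric coordinates $\beta_i$ of $\sigma$ have norm at most $1/h$. Every vector $\xi$ satisfies $\xi=\sum_{i=1}^m\langle v_i^0-v_0^0,\xi\rangle\nabla\beta_i$. Therefore
$$\max_i|\langle v_i^t-v_0^t,\xi\rangle|\ge\Big(\frac hm-2\eta\Big)|\xi|\ge\frac h{2m}|\xi|.$$
So the simplex stays nondegenerate, and its circumball $B(c_t,r_t)$ varies continuously. Also
$$2\,|\langle v_i^t-v_0^t,c_t-c\rangle|=\big||v_i^t-c|^2-|v_0^t-c|^2\big|\le4r\eta\le8\eta.$$
It follows that $|c_t-c|\le8m\eta/h<1/4$ and $r_t\le2.5$. The moving ball thus stays in $\overline B(z,6)$, and no point coming from $P'\setminus Y_z$ reaches it.

Suppose another point first touches the circumsphere at time $t$. Then $B(c_t,r_t-\eta)$ contains no point of the unmoved set $Y_z$, while $m+2$ points of $Y_z$ lie within $r_t+\eta$ of $c_t$. For these points the sum in (9) is at most
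$$(m+2)\,4r_t\eta\le20m\eta<\mu\delta/2.$$
This contradiction proves (c), and completes the proof of Theorem 1. ∎

## 5. Proof of Theorem 2

To first order, perturbing cospherical points amounts to giving them weights. We construct a configuration in which every choice of weights nearly cancels on some affine dependence that is supported on a face.

### A combinatorial lemma

**Lemma 5.** Let $k\ge2$ and $q\ge k^8$ be integers, and let $M=kq^8$. There are vectors $u_1,\dots,u_M\in\mathbb R^{6k}$ with the following property. For every $a\in[-1,1]^M$ there are a nonempty index set $I$ with $|I|\le2k$ and signs $\lambda\in\{\pm1\}^I$ such that:

- (i) $\sum_{i\in I}\lambda_i=0$, and the linear dependences among $(u_i)_{i\in I}$ are exactly the multiples of $\lambda$;
- (ii) $\big|\sum_{i\in I}\lambda_ia_i\big|\le2kq^{-k}$.

*Proof.* Choose the $u_i$ independently and uniformly from $\{1,\dots,q\}^{6k}$. Split the indices into $k$ groups of size $q^8$. A *transversal* contains one index from each group, so there are $q^{8k}$ transversals.

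Call an ordered pair $(S,S')$ of transversals *defective* if the space of linear dependences among $(u_i)_{i\in S\triangle S'}$ has dimension at least $2$. In a defective pair, two of these at most $2k$ vectors each lie in the span of their predecessors.

A subspace of dimension at most $2k$ projects injectively onto some $2k$ coordinates, so it contains at most $q^{2k}$ grid points. A vector thus lies in the span of its predecessors with conditional probability at most $q^{-4k}$. A given pair is therefore defective with probability at most $\binom{2k}2q^{-8k}$. Fix the $u_i$ so that the fraction of defective pairs is at most $2k^2q^{-8k}$.

Now let $a$ be given. Divide $[-k,k]$ into $q^k$ equal intervals. Label each transversal $S$ by the vector $\sum_{i\in S}u_i$ together with the interval containing $\sum_{i\in S}a_i$. There are at most $(kq)^{6k}q^k$ labels. By Cauchy–Schwarz, the fraction of ordered pairs with equal labels is at least
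$$k^{-6k}q^{-7k}\ge k^{2k}q^{-8k}>(2k^2+1)\,q^{-8k}.$$
Pairs with $S=S'$ form a fraction $q^{-8k}$. So some nondefective pair with $S\ne S'$ has equal labels. Take $I=S\triangle S'$, with $\lambda=1$ on $S\setminus S'$ and $\lambda=-1$ on $S'\setminus S$. ∎

### The net

Let
$$k=\lfloor m/22\rfloor,\qquad b=m-10k-1,\qquad q=\big\lceil(2/\mu)^{m/6000}\big\rceil,\qquad M=kq^8,\qquad c_0=10^{-6}.$$
When $m$ exceeds an absolute constant, the following hold for all $0<\mu\le1$:
$$b\ge m/2,\qquad q\ge k^8,\qquad M\le(2/\mu)^{m/700},\qquad 9kq^{-k}\le(\mu/2)^{c_0m^2}.\tag{10}$$

There are unit vectors $e_1,\dots,e_M\in\mathbb R^b$ at mutual distance at least $4\mu/3$. To see this, consider a cap of chordal radius $4\mu/3$. Its normalized measure is at most $(4\mu/3)^{b-1}$, by monotonicity of surface area. It is also at most $e^{-b/162}$, by the standard bound $e^{-bs^2/2}$ for the cap $\{\langle x,e\rangle\ge s\}$, with $s=1/9$. Use the first bound when $\mu\le1/4$ and the second otherwise. In both cases a maximal separated set has at least $(2/\mu)^{m/700}$ points.

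Take the $u_i$ from Lemma 5. Let $\gamma(i)=(i,i^2,\dots,i^{4k})$ and $R=0.95$. For small $\tau>0$ define
$$x_i^\pm=\big(s_ie_i,\ \tau\gamma(i),\ \pm\tfrac12,\ \pm\tau u_i\big)\in\mathbb R^b\times\mathbb R^{4k}\times\mathbb R\times\mathbb R^{6k}=\mathbb R^m,$$
where $s_i>0$ is chosen so that $|x_i^\pm|=R$.

Since $\sqrt{R^2-1/4}>0.8$, we can fix $\tau$ so that all $s_i\ge3/4$. The points are then $\mu$-separated. Indeed $|x_i^+-x_i^-|\ge1$, and for $i\ne j$,
$$|s_ie_i-s_je_j|^2\ge s_is_j|e_i-e_j|^2\ge\mu^2.$$

As long as the set lies in a hyperplane, add a point of $\partial B(0,R)$ farthest from that hyperplane. The new point is at distance at least $\sqrt2R>1$ from the previous ones. The new convex hull is a pyramid over the old one, so old faces remain faces. Call the final set $X$. It lies on $\partial B(0,R)$ and affinely spans $\mathbb R^m$.

Extend $X$ to $P$ by greedily adding points at distance at least $1$ from all points already present. First do this on the sphere $\partial B(0,0.99)$ until no more points can be added. Then do it in $\overline B(0,10)$.

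After the first stage, each point of $\partial B(0,0.99)$ lies in an open unit ball around a chosen point. That ball also contains the origin. By convexity these balls cover $\overline B(0,0.99)$, so the second stage adds no point there. Hence
$$|p|\ge0.99\quad\text{for all }p\in P\setminus X.\tag{11}$$

Every point of $\overline B(0,10)\supseteq\operatorname{conv}P$ is at distance less than $1$ from $P$, so $P$ is a $\mu$-net. Its support function is at least $9$ in every unit direction. Thus every $\rho$-perturbation satisfies
$$B(0,7)\subseteq D_{1+\rho}(P').\tag{12}$$

### Faces with one affine dependence

Let $(I,\lambda)$ satisfy Lemma 5(i), with $0<|I|\le2k$. Put $F=\{x_i^\pm:i\in I\}$.

The polynomial $\prod_{i\in I}(t-i)^2$ has degree at most $4k$. It therefore defines an affine function of the second block of coordinates that is nonnegative on all the $x_j^\pm$ and vanishes exactly on those in $F$. So $\operatorname{conv}F$ is a face of $\operatorname{conv}X$, and it contains no other point of $X$.

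Consider an affine dependence of $F$, with coefficients $\alpha_i^\pm$. The vectors $(1,\gamma(i))$, $i\in I$, are linearly independent, so $\alpha_i^-=-\alpha_i^+$. The last block then gives $\sum\alpha_i^+u_i=0$. By (i), the affine dependences of $F$ are exactly the multiples of
$$\alpha(x_i^\pm)=\pm\lambda_i.\tag{13}$$
In particular $\dim\operatorname{aff}F=|F|-2$.

**Lemma 6.** For all sufficiently small $\rho$, for every such $F$ and every $\rho$-perturbation $P'$, there is $\sigma\subseteq X$ such that:

- $\sigma$ contains all but exactly one point of $F$;
- its image $\sigma'$ is an $m$-simplex of $\mathrm{Del}_|(P')$;
- $|c_{\sigma'}|\le C\rho$ and $|r_{\sigma'}-R|\le C\rho$.

The constant $C$ and the threshold for $\rho$ depend only on $P$.

*Proof.* There are finitely many sets $F$, so we may fix one. Choose $y_0\in\operatorname{conv}F$ outside the affine hull of every $|F|-2$ points of $F$.

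Choose $y$ in the interior of $\operatorname{conv}X$ and outside the affine hull of every $m$ points of $X$. Take it so close to $y_0$ that, for every $W\subseteq X$,
$$y\in\operatorname{conv}W\ \Longrightarrow\ y_0\in\operatorname{conv}W.$$
This is possible because there are finitely many sets $\operatorname{conv}W$ and they are closed.

For small $\rho$ we have $y\in\operatorname{conv}X'$. Also, for small $\rho$ and every $W\subseteq X$, if $y\in\operatorname{conv}W'$ then $y\in\operatorname{conv}W$.

Let $\sigma'$ be a Delaunay $m$-simplex of $X'$ whose convex hull contains $y$. Then $y\in\operatorname{conv}\sigma$. By the choice of $y$, the set $\sigma$ is affinely independent and $y_0\in\operatorname{conv}\sigma$.

Since $\operatorname{conv}F$ is a face, $y_0\in\operatorname{conv}(\sigma\cap F)$. By the choice of $y_0$, this forces $|\sigma\cap F|\ge|F|-1$. Equality holds because $F$ is affinely dependent.

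Each of the finitely many nondegenerate $m$-simplices of $X$ has circumball $B(0,R)$. Near such a simplex, the circumcentre and circumradius are smooth functions of the vertices. This gives the constant $C$. For small $\rho$, (11) shows that $\sigma'$ is Delaunay in $P'$, and (12) shows that it belongs to $\mathrm{Del}_|(P')$. ∎

### Conclusion

Let $\rho\le0.1$ be small enough for Lemma 6, and let $P'$ be any $\rho$-perturbation. For $x\in X$ put $\theta(x)=|x'|^2-R^2$. Then $|\theta(x)|\le2R\rho+\rho^2\le2\rho$. Apply Lemma 5 to
$$a_i=\frac{\theta(x_i^+)-\theta(x_i^-)}{4\rho}\in[-1,1].$$
This gives $(I,\lambda)$, and hence $F$. Take $\sigma$ from Lemma 6. Let $B(c,r)$ be the circumball of $\sigma'$, and let $x_*$ be the point of $F\setminus\sigma$.

The function $\pi(y)=|y-c|^2-r^2$ vanishes on $\sigma'$, and $\pi(x_*')\ge0$. Since (13) is an affine dependence with coefficients $\pm1$,
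$$\begin{aligned}
\pi(x_*')&=\Big|\sum_{x\in F}\alpha(x)\pi(x')\Big|
=\Big|\sum_{x\in F}\alpha(x)\theta(x)-2\Big\langle c,\sum_{x\in F}\alpha(x)(x'-x)\Big\rangle\Big|\\
&\le4\rho\Big|\sum_{i\in I}\lambda_ia_i\Big|+8kC\rho^2
\le8kq^{-k}\rho+8kC\rho^2.
\end{aligned}$$

Choose $\rho_*$ so small that, in addition, $8C\rho_*\le q^{-k}$. Then for $\rho\le\rho_*$ we have $r\ge1/2$, and by (10),
$$|x_*'-c|-r=\frac{\pi(x_*')}{|x_*'-c|+r}\le9kq^{-k}\rho\le\rho\,(\mu/2)^{c_0m^2}.$$
So $\sigma'$ is not $\rho(\mu/2)^{c_0m^2}$-protected. This proves Theorem 2. ∎

The Corollary follows. Theorem 2 gives $\kappa\le(\mu/2)^{c_0m^2}$, and Theorem 1 with the second term of $K$ gives $\kappa\ge(\mu/2)^{O(m^2)}$.

## 6. What remains open

Theorem 2 concerns sufficiently small $\rho$. It does not show that the protection in Theorem 1 is optimal when $\mu$ and $\rho$ are fixed, and I leave that question open.

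The simplex count behind Theorem 1 does have the right order in that regime. By Hadamard's inequality, a simplex of diameter at most $4$ has volume at most $4^m/m!$. Covering a unit ball therefore takes at least $m!\,V_m/4^m=m^{m/2}2^{-O(m)}$ such simplices. A better count alone cannot improve the factor $m^{-m/2}$.

## References

1. J.-D. Boissonnat, R. Dyer, A. Ghosh. *The stability of Delaunay triangulations.* Int. J. Comput. Geom. Appl. 23 (2013). arXiv:1304.2947.
2. J.-D. Boissonnat, R. Dyer, A. Ghosh. *Delaunay stability via perturbations.* Int. J. Comput. Geom. Appl. 24 (2014). arXiv:1310.7696.
3. J.-D. Boissonnat, R. Dyer, A. Ghosh. *A probabilistic approach to reducing the algebraic complexity of computing Delaunay triangulations.* ESA 2015. arXiv:1505.05454.
4. A. Choudhary, S. Kachanovich, M. Wintraecken. *Coxeter triangulations have good quality.* Math. Comput. Sci. 14 (2020), 141–176.
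5. D. Dadush, S. Huiberts. *A friendly smoothed analysis of the simplex method.* STOC 2018. arXiv:1711.05667.
6. H. Edelsbrunner, X.-Y. Li, G. Miller, A. Stathopoulos, D. Talmor, S.-H. Teng, A. Üngör, N. Walkington. *Smoothing and cleaning up slivers.* STOC 2000.
7. P. McMullen. *The maximum numbers of faces of a convex polytope.* Mathematika 17 (1970), 179–184.
8. R. Moser, G. Tardos. *A constructive proof of the general Lovász local lemma.* J. ACM 57 (2010).
9. R. Schneider, W. Weil. *Stochastic and Integral Geometry.* Springer, 2008.
10. D. Spielman, S.-H. Teng. *Smoothed analysis of algorithms: why the simplex algorithm usually takes polynomial time.* J. ACM 51 (2004), 385–463.
11. G. M. Ziegler. *Lectures on Polytopes.* Springer, 1995.
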